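\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\leqfg}{\leq_{\mathrm{f.g.}}}
\newcommand{\leqfi}{\leq_{\mathrm{f.i.}}}
\newcommand{\cc}{\mathbf{C}}
\newcommand{\dd}{\mathbf{D}}
\newcommand{\REG}{\mathbf{Reg}}
\newcommand{\CF}{\mathbf{CF}}
\newcommand{\CS}{\mathbf{CS}}
\newcommand{\REC}{\mathbf{REC}}
\newcommand{\RE}{\mathbf{RE}}
\newcommand{\PSP}{\mathbf{PSPACE}}
\newcommand{\ESP}{\mathbf{ESPACE}}
\newcommand{\NSP}{\mathbf{NSPACE}}
\newcommand{\AFL}{\mathrm{AFL}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\WP}{WP}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
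\newtheorem{question}{Question}
\newtheorem{example}{Example}
\numberwithin{example}{section}

\begin{document}

\title[Linguistic subsets, retractions, and distortion]{On linguistic subsets of subgroups, retractions, and distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carvalho \& Nyberg-Brodda proved that, for any full semi-$\AFL$ $\cc$, a subset of a finite index subgroup $H$ of a finitely generated group $G$ is a $\cc^\forall$-subset resp.\ a $\cc^\exists$-subset of $H$ exactly when it is one of $G$. We determine all finitely generated subgroups with these properties. The existential statement holds for every trio $\cc$ if and only if $H$ is finite or some finite index subgroup $K$ of $G$ retracts onto $K \cap H$. The universal statement holds for every trio containing the word problem of $G$ if and only if $H$ is finite or of finite index. In all other cases they fail for some full $\AFL$. We also extend their characterization of $\cc^\forall$-flat groups from the recursive languages to general space-bounded classes. In particular, a group is $\CS^\forall$-flat if and only if its word problem is context-sensitive and all its finitely generated subgroups are undistorted. As applications, we show that limit groups are $\cc^\exists$-flat for every trio, and we answer two questions of the same authors: $\cc^\forall$-flatness does not imply $\cc^\exists$-flatness, and it does not pass to larger classes of languages.
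\end{abstract}

\maketitle

\noindent A subset of a subgroup $H \leq G$ can be described by words in the generators of $H$, or by words in the generators of $G$. The comparison of these two descriptions goes back to Anisimov \& Seifert \cite{AS} in 1975, whose methods show that they give the same rational subsets; Berstel \& Sakarovitch \cite{BS} call this a \textit{Fatou property}. Herbst \cite{Herbst91} proved analogues for all cones of languages when $H$ is normal of finite index, and later for images of context-free languages when $G$ is virtually free \cite{Herbst92}. Carvalho \cite{Carvalho} removed the normality assumption in the context-free case, and showed that the property can fail in infinite index. The most general result known to us is that of Carvalho \& Nyberg-Brodda \cite{CNB}, which covers all finite index subgroups and all full semi-$\AFL$s. They note that an argument of Bodart, presented in \cite{ABE}, extends its existential half to trios.

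In this article we find exactly which subgroups admit such a theorem. Given a class of languages $\cc$, a subset of a group is a \textit{$\cc^\forall$-subset} if the set of all words representing its elements lies in $\cc$, and a \textit{$\cc^\exists$-subset} if it is the image of some language in $\cc$. A group is \textit{$\cc^\forall$-flat} resp.\ \textit{$\cc^\exists$-flat} if the two descriptions agree for all its finitely generated subgroups. Our main result, Theorem~\ref{Thm:main}, says the following about an infinite subgroup $H$. The two notions of $\cc^\exists$-subset agree for all trios $\cc$ if and only if some finite index subgroup $K \leq G$ retracts onto $K \cap H$. The two notions of $\cc^\forall$-subset agree for all trios containing the word problem of $G$ if and only if $H$ has finite index. The classes which witness failure are built by diagonalization, so one may expect different answers for particular classes. Our second result, Theorem~\ref{Thm:space}, gives the answer for $\cc^\forall$-subsets when $\cc$ is defined by space bounds. This includes the context-sensitive languages, the one level of the Chomsky hierarchy for which \cite{CNB} does not characterize $\cc^\forall$-flatness.

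We proceed as follows. In \S\ref{Sec:prelim}, we fix notation and recall the earlier results. In \S\ref{Sec:transducers}, we show how to pass from a retraction to a finite transducer, and how to recover a retraction from a transducer. In \S\ref{Sec:main}, we prove the main theorem, and deduce negative answers to Questions~7 and~8(1) of \cite{CNB}. In \S\ref{Sec:space}, we characterize $\cc^\forall$-flatness for space-bounded classes in terms of subgroup distortion. We end in \S\ref{Sec:open} with some problems which remain open.

\section{Preliminaries}\label{Sec:prelim}

\noindent The material in this section is known. Our references for formal languages are \cite{Berstel, HU}. Numbered items of \cite{CNB} refer to its revised arXiv version.

\subsection{Language-theoretic background}

Alphabets are finite non-empty subsets of a fixed countable set, and $\eps$ is the empty word. A word $w$ \textit{contains} a word $z$ if $z$ is a factor of $w$. A \textit{trio} is a class of languages which includes all regular languages and is closed under non-erasing homomorphisms, inverse homomorphisms, and intersection with regular languages. A \textit{cone} is a trio closed under all homomorphisms, a \textit{full semi-$\AFL$} is a cone closed under union, and a \textit{full $\AFL$} is a cone closed under union, product, and star. We write $\REG, \CF, \CS, \REC, \RE$ for the trios of regular, context-free, context-sensitive, recursive, and recursively enumerable languages. Context-sensitive languages may contain $\eps$.

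A \textit{rational transduction} $\tau$ from $A^\ast$ to $\Sigma^\ast$ is given by a finite directed graph with sets of initial and terminal vertices, each edge having an input in $A \cup \{\eps\}$ and an output in $\Sigma \cup \{\eps\}$. A path is \textit{successful} if it leads from an initial to a terminal vertex. For $L \subseteq A^\ast$, the language $\tau(L)$ consists of the outputs of the successful paths with input in $L$.

\begin{theorem}[Nivat; Ginsburg \& Greibach; see {\cite[Chapters~III and~V]{Berstel}}]\label{Thm:AFL}
Let $\mathcal{L}$ be a class of languages with a non-empty member. The least full $\AFL$ containing $\mathcal{L}$ is the closure under union, product, and star of the set of images of members of $\mathcal{L}$ under rational transductions.
\end{theorem}

In particular, every countable class lies in a countable full $\AFL$. For a full $\AFL$ $\dd$ and $L \subseteq A^\ast$, let $\dd[L]$ be the least full $\AFL$ containing $\dd$ and $L$. By Theorem~\ref{Thm:AFL}, its members over an alphabet $\Sigma$ are the languages
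\begin{equation}\label{Eq:expression}
\Phi(L) = R\big(D_1 \cup \tau_1(L), \dots, D_m \cup \tau_m(L)\big).
\end{equation}
Here $R$ is built from $m$ variables by union, product, and star, each $D_i \subseteq \Sigma^\ast$ lies in $\dd$, and each $\tau_i$ is a rational transduction from $A^\ast$ to $\Sigma^\ast$. Either of $D_i$ and $\tau_i$ may be empty. No letters outside $\Sigma$ are needed, since intersection with $\Sigma^\ast$ commutes with the three operations.

\subsection{Groups and languages}

Throughout, $G$ is a finitely generated group, $H \leqfg G$ is a finitely generated subgroup, and $\pi \colon A^\ast \to G$ and $\sigma \colon B^\ast \to H$ are surjective homomorphisms. We write $K \leqfi G$ for a subgroup of finite index. For $u \in A^\ast$, we let $\overline{u}$ be a word representing $\pi(u)^{-1}$. The \textit{word problem} of $G$ is $\WP(G) = \pi^{-1}(1)$. For a trio $\cc$, following \cite{Herbst91, CNB}, we set
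\[
\cc^\forall(G) = \{ X \subseteq G \mid \pi^{-1}(X) \in \cc \}, \qquad \cc^\exists(G) = \{ \pi(L) \mid L \subseteq A^\ast,\ L \in \cc \},
\]
and $\cc^\bullet(G \mid H) = \cc^\bullet(G) \cap 2^H$, where $\bullet$ stands for either quantifier. The members of $\REG^\exists(G)$ are the \textit{rational} subsets. There is a non-erasing homomorphism $\theta \colon B^\ast \to A^\ast$ with $\pi\theta = \sigma$, and applying $\theta^{-1}$ resp.\ $\theta$ gives
\begin{equation}\label{Eq:easy}
\cc^\forall(G \mid H) \subseteq \cc^\forall(H) \qquad \text{and} \qquad \cc^\exists(H) \subseteq \cc^\exists(G \mid H).
\end{equation}
The case $H = G$ shows that the choice of generators is immaterial. The group $G$ is \textit{$\cc^\bullet$-flat} if $\cc^\bullet(G \mid H) = \cc^\bullet(H)$ for all $H \leqfg G$. Taking $H$ trivial shows that a $\cc^\forall$-flat group has $\WP(G) \in \cc$. The following are the two results that we will extend.

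\begin{theorem}[Carvalho \& Nyberg-Brodda {\cite[Theorem~2.9]{CNB}}]\label{Thm:old}
If $\cc$ is a full semi-$\AFL$ and $H \leqfi G$, then $\cc^\forall(G \mid H) = \cc^\forall(H)$ and $\cc^\exists(G \mid H) = \cc^\exists(H)$.
\end{theorem}

\begin{theorem}[Carvalho \& Nyberg-Brodda {\cite[Theorem~4.5]{CNB}}]\label{Thm:oldREC}
The group $G$ is $\REC^\forall$-flat if and only if membership in each $H \leqfg G$ is decidable.
\end{theorem}

The equality $\REG^\forall(G \mid H) = \REG^\forall(H)$ already forces $H$ to have finite index \cite{Carvalho}, simply because otherwise $\pi^{-1}(H) \notin \REG$. The interest of the universal problem therefore lies in classes which are large enough to avoid obstructions of this kind.

\section{Transducers and retractions}\label{Sec:transducers}

\noindent In this section, we relate the following algebraic condition to finite-state rewriting.

\begin{definition}
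We call $H$ an \textit{almost retract} of $G$ if there are $K \leqfi G$ and a homomorphism $\rho \colon K \to H$ which is the identity on $K \cap H$.
\end{definition}

Replacing $K$ by its finite index subgroup $\rho^{-1}(K \cap H)$ does not change $K \cap H$. Hence it is equivalent to ask that some $K \leqfi G$ retracts onto $K \cap H$.

\begin{example}
Recall that a \textit{virtual retract} is a retract of a finite index subgroup.
\begin{enumerate}
\item Virtual retracts, and in particular finite index subgroups, are almost retracts.
\item In $(F_2 \times F_2) \rtimes \langle \alpha \rangle$, where the involution $\alpha$ swaps the two free groups, the centralizer of $\alpha$ is not a virtual retract, by Minasyan \cite[\S3.2]{Minasyan}. It is an almost retract, since $F_2 \times F_2$ retracts onto its diagonal.
\item Let $S$ be a finitely generated infinite simple group with a finite subgroup $Q \neq 1$. In $G = S \times \Z$, the subgroup $H = Q \times \Z$ contains a retract of $G$ with finite index. It is not an almost retract, since every $K \leqfi G$ contains $S$, and every homomorphism $S \to H$ is trivial.
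\end{enumerate}
\end{example}

\subsection{From retractions to transducers}

An \textit{$H$-transducer} $T$ is defined like a rational transduction with inputs in $A \cup \{ \eps \}$, except that the outputs of edges are elements of $H$, multiplied along paths. Thus $T(L) \subseteq H$ for $L \subseteq A^\ast$. For $X \subseteq H$ we put $T^{-1}(X) = \{ w \in A^\ast \mid T(w) \cap X \neq \varnothing \}$.

By evaluating the $B$-labels in $H$, any rational transduction $\tau$ from $A^\ast$ to $B^\ast$ gives an $H$-transducer with $T(L) = \sigma(\tau(L))$. Likewise, any $\tau$ from $B^\ast$ to $A^\ast$ gives one with $T^{-1}(X) = \tau(\sigma^{-1}(X))$. By attaching paths before the initial and after the terminal vertices of $T$, we obtain for any $a, b \in H$ and $u, v \in A^\ast$ two $H$-transducers $T_1, T_2$ with
\begin{equation}\label{Eq:translate}
T_1(L) = a\,T(L)\,b \qquad \text{and} \qquad T_2^{-1}(X) = u\,T^{-1}(X)\,v.
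\end{equation}

\begin{lemma}\label{Lem:trio}
Let $\cc$ be a trio and let $T$ be an $H$-transducer.
\begin{enumerate}
\item If $L \subseteq A^\ast$ lies in $\cc$, then $T(L) \in \cc^\exists(H)$.
\item If $X \in \cc^\forall(H)$, and either $\cc$ is a cone or no edge of $T$ has input $\eps$, then $T^{-1}(X) \in \cc$.
\item If $\WP(G) \in \cc$, then every finite $X \subseteq G$ lies in $\cc^\forall(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard the edges of $T$ as letters, and let $R$ be the regular language of successful paths. Let the homomorphism $f$ send each edge to its input, and let $g$ send it to a non-empty word over $B$ representing its output. Then (1) and (2) follow from
\[
T(L) = \sigma\big(g(f^{-1}(L) \cap R)\big), \qquad T^{-1}(X) = f\big(g^{-1}(\sigma^{-1}(X)) \cap R\big).
\]
For (3), use instead the alphabet $A \cup (A \times X)$. Put $f(a) = f(a,x) = g(a) = a$, and $g(a,x) = a u_x$, where $\pi(u_x) = x^{-1}$. Let $R = A^\ast (A \times X)$, with $\eps$ added if $1 \in X$. Then $\pi^{-1}(X) = f(g^{-1}(\WP(G)) \cap R)$.
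\end{proof}

The next proof composes the retraction with Schreier rewriting. For finite index subgroups, this use of the coset graph is familiar; see \cite{KSS}, and Bodart's argument in \cite{ABE}.

\begin{proposition}\label{Prop:sufficient}
Let $\cc$ be a trio.
\begin{enumerate}[label=(\alph*)]
\item If $H \leqfi G$, or if $H$ is finite and $\WP(G) \in \cc$, then $\cc^\forall(G \mid H) = \cc^\forall(H)$.
\item If $H$ is finite or an almost retract of $G$, then $\cc^\exists(G \mid H) = \cc^\exists(H)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We must reverse the inclusions \eqref{Eq:easy}. For finite $H$, (a) follows from Lemma~\ref{Lem:trio}(3), and (b) holds because finite languages are regular.

Let $\rho \colon K \to H$ witness that $H$ is an almost retract. Choose a right transversal $U \ni 1$ for $K$ in $G$, such that every coset meeting $H$ is represented by an element of $H$. Take $U$ as a vertex set, with initial vertex $1$. Whenever $a \in A$ and $Kt\pi(a) = Kt'$, draw an edge from $t$ to $t'$ with input $a$ and output $\rho(t \pi(a) t'^{-1})$. The unique path from $1$ with input $w$ ends at the $t \in U$ with $\pi(w) \in Kt$, and has output $\rho(\pi(w)t^{-1})$.

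For (b), add a new vertex, the only terminal one, and an edge to it from each $t \in U \cap H$ with input $\eps$ and output $t$. If $\pi(w) \in H$, then $t \in H$ and $\pi(w)t^{-1} \in K \cap H$, so $T(w) = \{ \pi(w) \}$. Thus $\pi(L) = T(L)$ for all $L \subseteq \pi^{-1}(H)$, and Lemma~\ref{Lem:trio}(1) applies. For (a), take $K = H$ and $\rho$ the identity, and instead make $1$ the only terminal vertex. Then $\pi^{-1}(X) = T^{-1}(X)$ for all $X \subseteq H$, and Lemma~\ref{Lem:trio}(2) applies.
\end{proof}

\subsection{From transducers to retractions}

In the other direction, we must handle non-deterministic transducers which are only partially correct. We need two lemmas.

\begin{lemma}\label{Lem:subgroup}
Let $G_1, G_2$ be groups, and let $\Gamma$ be a submonoid of $G_1 \times G_2$ which projects onto $G_1$ and has finite intersection with $1 \times G_2$. Then $\Gamma$ is a subgroup.
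\end{lemma}
\begin{proof}
Given $\gamma \in \Gamma$, choose $\gamma' \in \Gamma$ with $\gamma\gamma' \in 1 \times G_2$. The powers of $\gamma\gamma'$ lie in a finite set, so $(\gamma\gamma')^n = 1$ for some $n \geq 1$. Then $\gamma^{-1} = \gamma'(\gamma\gamma')^{n-1} \in \Gamma$.
\end{proof}

The second lemma uses the minimal ideal of a transition monoid, a classical device in the theory of codes \cite{BPR}.

\begin{lemma}\label{Lem:loops}
Consider a finite directed graph with edges labelled in $A \cup \{\eps\}$. There are a non-empty word $z \in \WP(G)$ and a normal subgroup $K \leqfi G$ with the following property. Every path labelled $z$ visits a vertex $q$ such that each element of $K$ is represented by the label of a closed path at $q$.
\end{lemma}
\begin{proof}
Let $\varphi(u)$ be the set of pairs $(p,q)$ such that some path from $p$ to $q$ has label $u$. Under composition of relations we have $\varphi(uv) = \varphi(u)\varphi(v)$, so $M = \varphi(A^\ast)$ is a finite monoid. Choose a non-empty word $u_0$ with $\varphi(u_0)$ in the minimal ideal of $M$, and a positive power $x$ of $u_0\overline{u_0}$ such that $e = \varphi(x)$ is idempotent. Then $\pi(x) = 1$. Since $e$ lies in the minimal ideal, $eMe$ is a finite group with identity $e$. The set
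\[
\Gamma = \{ (\pi(u), \varphi(u)) \mid u \in A^\ast,\ \varphi(u) \in eMe \}
\]
is a submonoid of $G \times eMe$, and the words $xux$ show that it projects onto $G$. By Lemma~\ref{Lem:subgroup} it is a group. Hence $K = \{ g \in G \mid (g,e) \in \Gamma \}$, which is the image in $G$ of the kernel of $\Gamma \to eMe$, is a normal subgroup of finite index.

Let $z = x^n$, where $n$ exceeds the number of vertices. A path labelled $z$ has a closed subpath labelled by a positive power of $x$, say at $q$, and so $(q,q) \in e$. For each $g \in K$ there is a word $u$ with $\pi(u) = g$ and $\varphi(u) = e$, and this word labels a closed path at $q$.
\end{proof}

The following proposition is the key step. We will use it with $J = H$ for existential subsets, and with $J = G$ for universal subsets.

\begin{proposition}\label{Prop:key}
Let $H$ be infinite. Suppose either that $J = H$ and $H$ is not an almost retract of $G$, or that $J = G$ and $H$ has infinite index in $G$. Let $T$ be an $H$-transducer, $F \subseteq G$ a finite set, and $z_0 \in A^\ast$. Assume that
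\begin{equation}\label{Eq:sound}
T(w) \subseteq F \cup \{ \pi(w) \} \quad \text{whenever $w$ contains $z_0$ and $\pi(w) \in J \setminus F$.}
\end{equation}
Then there is a word $z_1$ containing $z_0$ such that $T(w) \subseteq F$ whenever $w$ contains $z_1$ and $\pi(w) \in J \setminus F$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{Lem:loops} to the graph of $T$, labelled by its inputs, to obtain $z$ and $K$. Put $z_1 = z_0 z$. Suppose for a contradiction that $w$ contains $z_1$, that $h = \pi(w) \in J \setminus F$, and that $T(w) \not\subseteq F$. By \eqref{Eq:sound}, there is a successful path with input $w$ and output $h$. After reading $z_0$, this path visits a vertex $q$ as in Lemma~\ref{Lem:loops}. Let the part of the path before this visit have input representing $a \in G$, and output $b \in H$. Define
\[
\Gamma = \left\{ \big(a \pi(u) a^{-1},\, b y b^{-1}\big) \;\middle|\; \begin{array}{l} \text{some closed path at $q$ has input $u$} \\ \text{and output $y$, and $\pi(u) \in K$} \end{array} \right\}.
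\]
As $K$ is normal, $\Gamma$ is a submonoid of $K \times H$ which projects onto $K$.

Let $(g,y) \in \Gamma$. Inserting the corresponding closed path at $q$ produces a successful path whose input contains $z_0$ and represents $gh$, and whose output is $yh$. Put $E = Fh^{-1}$, a finite set with $1 \notin E$. By \eqref{Eq:sound},
\begin{equation}\label{Eq:graph}
(g,y) \in \Gamma \ \text{ and } \ g \in J \setminus E \quad \implies \quad y \in E \cup \{ g \}.
\end{equation}
Taking $g = 1$ shows that $\Gamma \cap (1 \times H)$ is finite, so $\Gamma$ is a group by Lemma~\ref{Lem:subgroup}. Its subgroup $\Gamma_J = \Gamma \cap (J \times H)$ projects onto $K \cap J$, and is therefore infinite. Taking $y = 1$ in \eqref{Eq:graph} shows that $(g,1) \in \Gamma_J$ only if $g \in E \cup \{1\}$.

Thus both coordinate projections of $\Gamma_J$ have finite kernel, and only finitely many elements of $\Gamma_J$ have a coordinate in $E$. By \eqref{Eq:graph}, all the others lie in the subgroup $\{ (g,y) \in \Gamma_J \mid g = y \}$. A subgroup with finite complement in an infinite group is the whole group, so $g = y$ for every $(g,y) \in \Gamma_J$.

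In particular, $\Gamma \cap (1 \times H)$ is trivial. Hence $\Gamma$ is the graph of a homomorphism $K \to H$ which is the identity on $K \cap J$. If $J = H$, this makes $H$ an almost retract. If $J = G$, it gives $K \leq H$, so $H$ has finite index. Both conclusions contradict our hypothesis.
\end{proof}

\section{Characterizing subgroups and flat groups for all trios}\label{Sec:main}

\noindent We can now state the exact form of Theorem~\ref{Thm:old}.

\begin{theorem}\label{Thm:main}
Let $G$ be a finitely generated group, and let $H \leqfg G$.
\begin{enumerate}[label=(\alph*)]
\item The following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\cc^\forall(G \mid H) = \cc^\forall(H)$ for every trio $\cc$ with $\WP(G) \in \cc$.
\item $\cc^\forall(G \mid H) = \cc^\forall(H)$ for every full $\AFL$ $\cc$ with $\WP(G) \in \cc$.
\item $H$ is finite or has finite index in $G$.
\end{enumerate}
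\item The following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\cc^\exists(G \mid H) = \cc^\exists(H)$ for every trio $\cc$.
\item $\cc^\exists(G \mid H) = \cc^\exists(H)$ for every full $\AFL$ $\cc$ such that $G$ is $\cc^\forall$-flat.
\item $H$ is finite or is an almost retract of $G$.
\end{enumerate}
\end{enumerate}
In either part, if (3) fails, then the full $\AFL$ violating (2) can be chosen to be countable and to contain any prescribed countable class of languages.
\end{theorem}

By the last sentence, the universal equality can be made to fail for a class containing, for instance, both $\pi^{-1}(H)$ and all of $\RE$. In view of Proposition~\ref{Prop:sufficient}, our task is to construct the offending classes. We assume that $H$ is infinite until the end of \S\ref{Subsec:keepflat}.

\subsection{Generic languages}

We will build a language $L \subseteq \pi^{-1}(H)$ by the finite extension method of Kleene \& Post \cite{KP}. For finite $F \subseteq G$ and $z \in A^\ast$, let
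\[
V(F,z) = \{ w \in A^\ast \mid w \text{ contains } z \text{ and } \pi(w) \in H \setminus F \}.
\]
Every element of $H \setminus F$ has a representative in $V(F,z)$, as we may prefix $z\overline{z}$ to any word. A \textit{condition} is a triple $p = (P,F,z)$, where $P \subseteq \pi^{-1}(H)$ and $F \subseteq G$ are finite, $\pi(P) \subseteq F$, and $z \in A^\ast$. A language $L$ \textit{obeys} $p$ if $P \subseteq L \subseteq P \cup V(F,z)$. In that case
\begin{equation}\label{Eq:decided}
\pi(L) \cap F = \pi(P).
\end{equation}
A condition $p' = (P',F',z')$ \textit{extends} $p$ if $P'$ obeys $p$, $F \subseteq F'$, and $z'$ contains $z$. Every language obeying $p'$ then obeys $p$, and extension is transitive.

A property of languages is \textit{enforceable} if every condition has an extension such that all languages obeying the extension have the property. We say that a statement holds \textit{for generic $L$} if it holds for all $L \subseteq \pi^{-1}(H)$ satisfying some countable list of enforceable properties. If $\dd$ is a full $\AFL$, we call $X \subseteq G$ \textit{$\dd$-immune} if it is infinite but has no infinite subset in $\dd^\exists(G)$. Note that $\dd^\exists(G)$ contains $\dd^\exists(H)$ and all rational subsets, and is closed under left and right translation.

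\begin{lemma}\label{Lem:generic}
Countably many statements, each holding for generic $L$, hold simultaneously for some $L \subseteq \pi^{-1}(H)$. If $\dd$ is a countable full $\AFL$, then $\pi(L)$ is $\dd$-immune for generic $L$.
\end{lemma}
\begin{proof}
List all the enforceable properties involved. Starting from $p_0 = (\varnothing, \varnothing, \eps)$, let $p_n = (P_n, F_n, z_n)$ extend $p_{n-1}$ and enforce the $n$th property. Then $L = \bigcup_n P_n$ obeys every $p_n$, which proves the first claim.

For the second, let $(P,F,z)$ be a condition. To enforce $|\pi(L)| \geq n$, add to $P$ some $n$ words of $V(F,z)$ with distinct images, and add these images to $F$. To enforce $Y \not\subseteq \pi(L)$ for a given infinite $Y \subseteq G$, add an element of $Y \setminus F$ to $F$ and use \eqref{Eq:decided}. There are only countably many $Y \in \dd^\exists(G)$.
\end{proof}

\subsection{Universal subsets}

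We begin with the class needed for part (a).

\begin{proposition}\label{Prop:universal}
Suppose that $H$ has infinite index, and let $\dd$ be a countable full $\AFL$ with $\WP(G) \in \dd$. For generic $L$, the set $X = \pi(L)$ satisfies $\pi^{-1}(X) \notin \dd[\sigma^{-1}(X)]$.
\end{proposition}
\begin{proof}
For each $H$-transducer $T$, the following property is enforceable:
\begin{itemize}
\item[$(\ast)$] if $\pi(T^{-1}(X)) \subseteq X$, then there are a finite set $F \subseteq G$ and a word $z$ such that $T(w) \subseteq F$ whenever $w$ contains $z$ and $\pi(w) \notin F$.
\end{itemize}
Indeed, let $(P,F,z_0)$ be a condition. If \eqref{Eq:sound} holds with $J = G$, then Proposition~\ref{Prop:key} gives the conclusion of $(\ast)$. Otherwise, there are $w$ with $\pi(w) \notin F$ and $y \in T(w)$ with $y \notin F \cup \{\pi(w)\}$. Add to $P$ a word of $V(F,z_0)$ representing $y$, and add $y$ and $\pi(w)$ to $F$. By \eqref{Eq:decided}, this ensures $y \in X$ and $\pi(w) \notin X$, so the hypothesis of $(\ast)$ fails. We may thus assume that $(\ast)$ holds for all of the countably many $T$, and that $X$ is $\dd$-immune.

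Let $W(z,r)$ be the set of words in which every factor of length $r$ contains $z$. It is closed under taking factors. Call $M \subseteq A^\ast$ \textit{small} if there is a word $z$ such that $\pi(M \cap W(z,r))$ is finite for every $r$. We claim that
\begin{center}
if $M \in \dd[\sigma^{-1}(X)]$ and $a\pi(M)b \subseteq X$ for some $a,b \in G$, then $M$ is small.
\end{center}
By Theorem~\ref{Thm:AFL}, $M$ is built by union, product, and star from members of $\dd$ and languages $T^{-1}(X)$. We use induction on this construction.

If $M \in \dd$, then $\pi(M)$ is finite by immunity. If $M = T^{-1}(X)$, let $u,v$ represent $a,b$, and write $uMv = T_2^{-1}(X)$ as in \eqref{Eq:translate}. Take $F$ and $z$ from $(\ast)$ for $T_2$. If $w \in M$ contains $z$, then either $\pi(uwv) \in F$ or $uwv \in T_2^{-1}(F \cap X)$. The latter language lies in $\dd$, by Lemma~\ref{Lem:trio}(2),(3) and \eqref{Eq:easy}. Its image is contained in $X$, and is therefore finite. So the words of $M$ containing $z$ have finite image. All words of $W(z,r)$ of length at least $r$ contain $z$, and hence $M$ is small.

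Next, let $M = M_1 \cup M_2$ or $M = M_1M_2$, where we may assume $M \neq \varnothing$. Each $\pi(M_i)$ has a two-sided translate inside $X$, so by induction $M_i$ is small, with witness $z_i$, say. We have $W(z_1z_2,r) \subseteq W(z_i,r)$, and these sets are closed under factors. Hence $z_1z_2$ witnesses that $M$ is small.

Finally, let $M = M_1^\ast$. Then $M_1 \subseteq M$ is small by induction, say with witness $z$. The set $\pi(M \cap W(z,r))$ lies in the submonoid $N$ generated by the finite set $\pi(M_1 \cap W(z,r))$. Now $aNb$ is a rational subset of $G$ contained in $X$, so $N$ is finite. This proves the claim.

It remains to see that $\pi^{-1}(X)$ is not small. Given $z$, put $x = z\overline{z}$. Any word $a_1 \cdots a_k$, where $a_j \in A$, has the same image as $x a_1 x \cdots a_k x \in W(z, 2|x|+1)$. Hence the image of $\pi^{-1}(X) \cap W(z,2|x|+1)$ is the infinite set $X$.
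\end{proof}

\subsection{Existential subsets}

For part (b), we adjoin the language $L$ itself.

\begin{proposition}\label{Prop:existential}
Suppose that $H$ is not an almost retract, and let $\dd$ be a countable full $\AFL$. For generic $L$, we have $\pi(L) \notin \dd[L]^\exists(H)$.
\end{proposition}
\begin{proof}
For each $H$-transducer $T$, the following property is enforceable:
\begin{itemize}
\item[$(\ast\ast)$] if $T(L) \subseteq \pi(L)$, then $T(L)$ is a rational subset of $H$.
\end{itemize}
Indeed, let $(P,F,z_0)$ be a condition. If \eqref{Eq:sound} fails with $J = H$, there are $w \in V(F,z_0)$ and $y \in T(w)$ with $y \notin F \cup \{\pi(w)\}$. Add $w$ to $P$, and add $y$ and $\pi(w)$ to $F$. By \eqref{Eq:decided}, this ensures $y \in T(L) \setminus \pi(L)$. If \eqref{Eq:sound} holds, take $z_1$ from Proposition~\ref{Prop:key}. Every $L$ obeying $(P,F,z_1)$ satisfies $T(P) \subseteq T(L) \subseteq T(P) \cup F$. As $T(P)$ is rational by Lemma~\ref{Lem:trio}(1), so is $T(L)$.

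Assume that $(\ast\ast)$ holds for all $T$, and that $X = \pi(L)$ is $\dd$-immune. Since $X$ is infinite, it suffices to prove the following: if $M \subseteq B^\ast$ lies in $\dd[L]$ and $a\sigma(M)b \subseteq X$ for some $a,b \in H$, then $\sigma(M)$ is finite. We again use induction on the construction of $M$.

For $M \in \dd$, this is immunity. For $M = \tau(L)$, the set $a\sigma(M)b$ has the form $T(L)$ by \eqref{Eq:translate}. It is rational by $(\ast\ast)$, and so finite. If $M \neq \varnothing$ is the union or product of $M_1$ and $M_2$, then each $\sigma(M_i)$ has a two-sided translate inside $X$, and is finite by induction. If $M = M_1^\ast$, then $\sigma(M_1)$ is finite by induction, so $a\sigma(M)b$ is rational, and hence finite.
\end{proof}

\subsection{Preserving $\cc^\forall$-flatness}\label{Subsec:keepflat}

We now show that, for suitable $\dd$, adjoining a generic language creates no new universal subsets. Recall that a language is \textit{arithmetical in} a set $Z \subseteq \N$ if it can be defined from a relation recursive in $Z$ by finitely many quantifiers over words. For fixed $Z$, these languages form a countable full $\AFL$.

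\begin{proposition}\label{Prop:keepflat}
Let $\WP(G)$ be recursive in $Z$, and let $\dd$ be the class of languages arithmetical in $Z$. For generic $L$, the group $G$ is $\dd[L]^\forall$-flat.
\end{proposition}
\begin{proof}
There are countably many $S \leqfg G$, so we may treat one at a time. Fix $S$ and a surjective homomorphism $\psi \colon \Sigma^\ast \to S$. If $M \subseteq \Sigma^\ast$ lies in $\dd$, then so does
\[
\pi^{-1}(\psi(M)) = \{ w \in A^\ast \mid \exists v \in M : \pi(w) = \psi(v) \}.
\]
Thus $\dd^\exists(S) \subseteq \dd^\forall(G)$, and it suffices to prove that $\dd[L]^\forall(S) \subseteq \dd^\exists(S)$ for generic $L$.

\textit{Step 1: unavoidable outputs.} For a rational transduction $\tau$ from $A^\ast$ to $\Sigma^\ast$, let
\[
\Lambda(\tau) = \bigcap_{F,z} \tau(V(F,z)),
\]
the intersection being over all finite $F \subseteq G$ and all $z \in A^\ast$. If we code $F$ by a list of words, then the relation $w \in V(F,z)$ is recursively enumerable in $Z$. Hence $\Lambda(\tau) \in \dd$. For $v \in \Lambda(\tau)$, the property $v \in \tau(L)$ is enforceable: add to $P$ a word $w \in V(F,z)$ with $v \in \tau(w)$, and add $\pi(w)$ to $F$. So we may assume $\Lambda(\tau) \subseteq \tau(L)$ for all $\tau$. Every member of $\dd[L]$ over $\Sigma$ then has the form $\Phi(L)$ of \eqref{Eq:expression} with $\Lambda(\tau_i) \subseteq D_i$ for all $i$. We consider only such $\Phi$, of which there are countably many.

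\textit{Step 2: saturation.} Call $M \subseteq \Sigma^\ast$ \textit{saturated} if $M = \psi^{-1}(\psi(M))$. For each $\Phi$, the following property is enforceable:
\begin{itemize}
\item[$(\dagger)$] if $\Phi(L)$ is saturated, then there is a finite $P \subseteq L$ such that $\Phi(P')$ is saturated for all finite $P'$ with $P \subseteq P' \subseteq L$.
\end{itemize}
Let $p = (P,F,z)$ be a condition. If $\Phi(P')$ is saturated for all finite $P'$ obeying $p$, then $p$ itself enforces $(\dagger)$. Otherwise, there are such a $P'$ and words $v \in \Phi(P')$ and $v' \notin \Phi(P')$ with $\psi(v) = \psi(v')$.

For each $i$ and each factor $u$ of $v'$ with $u \notin D_i$, we have $u \notin \Lambda(\tau_i)$. Choose $F_{u,i}$ and $z_{u,i}$ with $u \notin \tau_i(V(F_{u,i}, z_{u,i}))$. Let $F'$ be the union of $F$, $\pi(P')$ and all the $F_{u,i}$, and let $z'$ contain $z$ and all the $z_{u,i}$. If $L$ obeys the extension $(P',F',z')$, then a factor of $v'$ lies in $D_i \cup \tau_i(L)$ only if it already lies in $D_i \cup \tau_i(P')$. Hence $v' \notin \Phi(L)$, whereas $v \in \Phi(L)$. So $\Phi(L)$ is not saturated, and $(\dagger)$ holds.

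\textit{Step 3: pumping.} Assume $(\dagger)$ for all $\Phi$, and suppose $\psi^{-1}(Y) = \Phi(L)$, where $Y \subseteq S$. Take the disjoint union of the graphs of $\tau_1, \dots, \tau_m$, keep only the edges with input $\eps$, and label these by their outputs. Lemma~\ref{Lem:loops}, applied to this graph and to $\psi$, gives a non-empty $z \in \Sigma^\ast$ with $\psi(z) = 1$ and a normal subgroup $K \leqfi S$. We have:
\begin{equation}\label{Eq:pump}
\text{if $u \in \tau_i(w)$ contains $z^n$, where $n > |w|$, then } K\psi(u) \subseteq \psi(\tau_i(w)).
\end{equation}
Indeed, a successful path with input $w$ and output $u$ has only $|w|$ edges with non-empty input, so one of the $n$ copies of $z$ is written without using any of them. There we can insert closed paths with empty input, whose outputs represent any element of $K$. As $K$ is normal, \eqref{Eq:pump} follows.

Let $\Omega \subseteq S$ be the finite set represented by words of length at most $2|z|+1$. Let $Y_i$ be the union of $\psi(D_i)$, of $\Omega \cap \psi(\tau_i(L))$, and of all cosets of $K$ contained in $\psi(\tau_i(L))$. The last two sets are rational, so $Y_i \in \dd^\exists(S)$. Evaluating the expression $R$ of \eqref{Eq:expression} on subsets of $S$, we obtain $Y' = R(Y_1, \dots, Y_m) \in \dd^\exists(S)$. Since $Y_i \subseteq \psi(D_i \cup \tau_i(L))$, we have $Y' \subseteq Y$.

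Conversely, let $y = \psi(c_1 \cdots c_k) \in Y$, where $c_j \in \Sigma$. Membership of a word in $\Phi(L)$ is witnessed by finitely many words of $L$. So by $(\dagger)$ there is a finite $P' \subseteq L$ such that $\Phi(P')$ is saturated and includes $c_1 \cdots c_k$. Let $n \geq 1$ exceed the length of every word of $P'$. By saturation,
\[
v = z^n c_1 z^n \cdots c_k z^n \in \Phi(P').
\]
A factor of $v$ which does not contain $z^n$ involves at most one of the displayed letters $c_j$, and deleting whole copies of $z$ shows that its image lies in $\Omega$. Together with \eqref{Eq:pump}, this shows that every factor of $v$ lying in $D_i \cup \tau_i(P')$ has its image in $Y_i$. Hence $y = \psi(v) \in Y'$, and $Y = Y' \in \dd^\exists(S)$.
\end{proof}

\subsection{Proof of the theorem and consequences}

We now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
In both parts, (1) implies (2) trivially, and (3) implies (1) by Proposition~\ref{Prop:sufficient}. Suppose that (3) fails, so that $H$ is infinite. Choose $Z \subseteq \N$ such that $\WP(G)$ and each of the countably many prescribed languages is recursive in $Z$, and let $\dd$ be the class of languages arithmetical in $Z$.

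For (a), Lemma~\ref{Lem:generic} and Proposition~\ref{Prop:universal} give $X \subseteq H$ such that, with $\cc = \dd[\sigma^{-1}(X)]$, we have $X \in \cc^\forall(H)$ but $X \notin \cc^\forall(G)$. For (b), Lemma~\ref{Lem:generic} gives a single $L$ satisfying the conclusions of Propositions~\ref{Prop:existential} and~\ref{Prop:keepflat}. With $\cc = \dd[L]$, the group $G$ is $\cc^\forall$-flat, and $\pi(L)$ lies in $\cc^\exists(G \mid H)$ but not in $\cc^\exists(H)$.
\end{proof}

Letting $H$ vary, we obtain the following.

\begin{corollary}\label{Cor:flat}
Let $G$ be a finitely generated group.
\begin{enumerate}[label=(\alph*)]
\item $G$ is $\cc^\forall$-flat for every trio $\cc$ containing $\WP(G)$ if and only if every infinite finitely generated subgroup of $G$ has finite index.
\item $G$ is $\cc^\exists$-flat for every trio $\cc$ if and only if every infinite finitely generated subgroup of $G$ is an almost retract. For every other $G$, there is a full $\AFL$ $\cc$ such that $G$ is $\cc^\forall$-flat but not $\cc^\exists$-flat.
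\end{enumerate}
\end{corollary}

Conjecture~1 of \cite{CNB}, which is refuted there using $F_2 \times F_2$, asserts that $\WP(G) \in \cc$ suffices for $\cc^\forall$-flatness. Part (a) identifies the groups for which it is true for all trios. Part (b) gives many $\cc^\exists$-flat groups. A group has \textit{property (LR)} if all its finitely generated subgroups are virtual retracts. This holds for finitely generated abelian groups, free groups \cite{Hall}, surface groups \cite{Scott}, and limit groups \cite{Wilton}; see also \cite{Minasyan}.

\begin{corollary}\label{Cor:LR}
If some $G_0 \leqfi G$ has property (LR), then $G$ is $\cc^\exists$-flat for every trio $\cc$. In particular, this holds for virtually free groups, virtually abelian groups, surface groups, and limit groups.
\end{corollary}
\begin{proof}
Let $H \leqfg G$. Then $H \cap G_0$ is finitely generated, so it is a retract of some $K \leqfi G_0$. Since $K \cap H = H \cap G_0$, the subgroup $H$ is an almost retract.
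\end{proof}

This contains the $\CF^\exists$-flatness of virtually free groups, due to Herbst \cite{Herbst92}, and of virtually abelian groups \cite[Proposition~2.14]{CNB}.

Question~7 of \cite{CNB} asks whether $\cc^\forall$-flatness implies $\cc^\exists$-flatness for reasonable classes, suggesting full semi-$\AFL$s. Question~8(1) asks whether $\cc_1^\forall$-flatness implies $\cc_2^\forall$-flatness when $\cc_1 \subseteq \cc_2$, in particular for $\cc_1 = \CF$. Both answers are negative.

\begin{corollary}\label{Cor:questions}
There is a full $\AFL$ $\cc$ for which the integral Heisenberg group is $\cc^\forall$-flat but not $\cc^\exists$-flat. There is also a full $\AFL$ $\cc \supseteq \CF$ for which the free group $F_2$ is not $\cc^\forall$-flat, although it is $\CF^\forall$-flat.
\end{corollary}
\begin{proof}
Let $x,y$ be the standard generators of the Heisenberg group, and let $H = \langle [x,y] \rangle \cong \Z$. Any finite index subgroup $K$ contains $x^n$ and $y^n$ for some $n \geq 1$. Every homomorphism $K \to H$ then kills $[x^n,y^n] = [x,y]^{n^2}$, a non-trivial element of $K \cap H$. So $H$ is not an almost retract, and Corollary~\ref{Cor:flat}(b) applies. For the second claim, apply Theorem~\ref{Thm:main}(a) to an infinite cyclic subgroup of $F_2$. The $\CF^\forall$-flatness of $F_2$ is due to Carvalho \cite{Carvalho}.
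\end{proof}

\section{Characterizing $\cc^\forall$-flat groups for space-bounded classes}\label{Sec:space}

\noindent We now turn to specific classes, and place Theorem~\ref{Thm:oldREC} in a family of results which also covers $\CS$. Let $|h|_A$ and $|h|_B$ be the lengths of shortest words for $h \in H$ over $A$ and $B$. The \textit{distortion} of $H$ in $G$ is
\[
\delta(n) = \max \{ |h|_B : h \in H,\ |h|_A \leq n \},
\]
and $H$ is \textit{undistorted} if $\delta$ has a linear upper bound.

\subsection{Space bounds and distortion}

Let $\cF$ be a non-empty set of non-decreasing, fully space-constructible functions $f \colon \N \to \N$ with $f(n) > n$. A function is \textit{$\cF$-bounded} if it is bounded above by a member of $\cF$. We call $\cF$ a \textit{scale} if $n \mapsto c f(cn+c) + c g(n)$ is $\cF$-bounded for all $f,g \in \cF$ and all integers $c \geq 1$. The languages accepted in non-deterministic space $f$ for some $f \in \cF$ then form a trio $\NSP(\cF)$. We will use the Immerman--Szelepcs\'enyi Theorem \cite{Immerman, Szelepcsenyi}: for space-constructible $f(n) \geq \log n$, non-deterministic space $f$ is closed under complement.

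\begin{theorem}\label{Thm:space}
Let $\cF$ be a scale, let $\cc = \NSP(\cF)$, and suppose $\WP(G) \in \cc$. Let $H \leqfg G$ have distortion $\delta$. Then $\cc^\forall(G \mid H) = \cc^\forall(H)$ if and only if $f \circ \delta$ is $\cF$-bounded for every $f \in \cF$.
\end{theorem}
\begin{proof}
Suppose first that the condition on $\delta$ holds, and let $X \in \cc^\forall(H)$. There is $f \in \cF$ such that, given $w \in A^\ast$ and $u \in B^\ast$, the statement $\pi(w) = \sigma(u) \in X$ can be verified non-deterministically in space $f(|u|) + f(|w|)$. Choose $g \in \cF$ with $g \geq f \circ \delta + f$. On input $w$, mark off $g(|w|)$ cells, guess $u$, and run the verification, rejecting if the space runs out. If $\pi(w) \in X$, then some $u$ with $|u| \leq \delta(|w|)$ succeeds. Hence $X \in \cc^\forall(G)$.

Conversely, suppose the equality holds, and fix $f \in \cF$. We adapt the cancellation argument used by Rabin and by Blum \cite{Blum} to construct functions which are hard to compute on almost all inputs. Let $M_i$ be the non-deterministic Turing machine with input alphabet $A$ coded by the binary expansion of $i$, in a standard coding, and write configurations as binary strings. Say that $M_i$ \textit{fits into $s$ on $w$} if every configuration reachable on input $w$ has length at most $s$. For $h \in H$, let $w_h$ be the shortlex least word over $A$ representing $h$. Note that $|w_h| = |h|_A = O(|h|_B)$.

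We define $X \subseteq H$ by treating the elements of $H$ in the shortlex order of their least representatives over $B$. Initially no index $i$ is \textit{cancelled}. On reaching $h$, look for the least uncancelled $i \leq |h|_B$ such that $M_i$ fits into $f(|h|_B)$ on $w_h$. If there is one, cancel it, and put $h$ in $X$ if and only if $M_i$ does not accept $w_h$. If there is none, leave $h$ out of $X$.

We claim that $X \in \cc^\forall(H)$. Given $u \in B^\ast$ of length $n$, we replay the construction until it reaches $\sigma(u)$, running through the words over $B$ in order and skipping those equal in $H$ to an earlier word. We store $n$ bits recording the cancelled indices, and a bounded number of words of length $O(n)$. The procedure is deterministic, apart from having to answer questions of three kinds:
\begin{enumerate}
\item whether two words of length $O(n)$ are equal in $G$;
\item whether $M_i$ fits into $f(|h|_B)$ on $w_h$, where $i \leq |h|_B \leq n$;
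\item if it does, whether $M_i$ accepts $w_h$.
\end{enumerate}
Questions of the first kind suffice to find least representatives by exhaustive search, and to recognize $\sigma(u)$. They are instances of $\WP(G)$ of length $O(n)$. A negative answer to (2), or a positive answer to (3), is verified by guessing a computation, in space $O(f(n))$. By the Immerman--Szelepcs\'enyi Theorem, either answer to any of the questions can therefore be verified in $\cF$-bounded non-deterministic space. Guessing and verifying each answer in turn, and reusing the space, proves the claim.

By hypothesis, $\pi^{-1}(X) \in \cc$. So there are $i$ and $g \in \cF$ such that $M_i$ accepts $\pi^{-1}(X)$ and fits into $g(|w|)$ on every $w$. The index $i$ is never cancelled, since otherwise $M_i$ would err on some $w_h$. Each smaller index is cancelled at most once. Hence, for all but finitely many $h \in H$, we have $|h|_B \geq i$, and no index at most $i$ is cancelled at $h$. For these $h$, the machine $M_i$ does not fit into $f(|h|_B)$ on $w_h$, and thus
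\[
f(|h|_B) < g(|h|_A).
\]
It follows that $f(\delta(n)) \leq g(n) + c$ for some constant $c$ and all $n$, so $f \circ \delta$ is $\cF$-bounded.
\end{proof}

\subsection{Context-sensitive flatness}

By the theorems of Kuroda and Savitch (see \cite{HU}), the scales of functions $cn+c$, $c(n+1)^c$, and $2^{cn+c}$, for $c \geq 1$, define the classes $\CS \subseteq \PSP \subseteq \ESP$, respectively. Substituting these functions into Theorem~\ref{Thm:space}, and recalling that $\cc^\forall$-flatness forces $\WP(G) \in \cc$, we obtain the following.

\begin{corollary}\label{Cor:CS}
Let $G$ be a finitely generated group.
\begin{enumerate}
\item For $\cc \in \{ \CS, \ESP \}$, the group $G$ is $\cc^\forall$-flat if and only if $\WP(G) \in \cc$ and every $H \leqfg G$ is undistorted.
\item $G$ is $\PSP^\forall$-flat if and only if $\WP(G) \in \PSP$ and every $H \leqfg G$ has polynomially bounded distortion.
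\end{enumerate}
\end{corollary}

The largest scale defines $\REC$, and the condition in Theorem~\ref{Thm:space} then says that $\delta$ has a recursive upper bound. When the word problem is decidable, this is equivalent to decidability of membership in $H$, by Farb \cite{Farb}. We thus recover Theorem~\ref{Thm:oldREC}.

\begin{example}
The integral Heisenberg group has context-sensitive word problem, since a word of length $n$ represents a matrix with entries of size $O(n^2)$. Its centre is distorted, as $[x^n,y^n] = [x,y]^{n^2}$. On the other hand, every subgroup of a finitely generated nilpotent group has polynomially bounded distortion \cite{Osin}. So this group is $\PSP^\forall$-flat, but neither $\CS^\forall$-flat nor $\ESP^\forall$-flat. Hence Question~8(1) of \cite{CNB} has a negative answer even for standard complexity classes.
\end{example}

Question~7 of \cite{CNB} also asks specifically about $\CS$ and $\REC$. Here, in contrast with Corollary~\ref{Cor:questions}, a standard padding argument gives a positive answer.

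\begin{proposition}
If $\cc \in \{ \CS, \REC \}$, then every $\cc^\forall$-flat group is $\cc^\exists$-flat.
\end{proposition}
\begin{proof}
Let $G$ be $\cc^\forall$-flat, so that $\WP(G)$ is recursive, and let $X \in \cc^\exists(G \mid H)$. Then $\sigma^{-1}(X)$ is recursively enumerable, so it equals $\theta(M)$ for some $M \in \CS$ and some homomorphism $\theta$ (see \cite{HU}). Modify $\theta$ by sending each erased letter to a non-empty word representing $1$. The resulting $\theta'$ is non-erasing, so $X = \sigma(\theta'(M)) \in \cc^\exists(H)$.
\end{proof}

\section{Open problems and questions}\label{Sec:open}

\noindent Corollary~\ref{Cor:flat}(b) concerns all trios at once. For a single class it gives only a sufficient condition, and it does not settle the problems of characterizing the $\CF^\exists$-flat and the $\RE^\exists$-flat groups \cite[Questions~2 and~5]{CNB}. Our constructions rely on the description \eqref{Eq:expression} of a generated full $\AFL$, whereas classes such as $\CF$ are also closed under substitution. This suggests an intermediate problem.

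\begin{question}
For which $H \leqfg G$ does $\cc^\bullet(G \mid H) = \cc^\bullet(H)$ hold for every full $\AFL$ $\cc$ which is closed under substitution and contains $\WP(G)$?
\end{question}

The proof of Theorem~\ref{Thm:space} uses exhaustive search and closure under complement, so it does not carry over directly to time bounds.

\begin{question}
Must every finitely generated subgroup of a $\mathbf{P}^\forall$-flat group, or of an $\mathbf{NP}^\forall$-flat group, have polynomially bounded distortion?
\end{question}

\end{document}
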